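\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Par}{\operatorname{par}}

\begin{document}
\title{Minimal models with unbounded Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension at most four, the Chern numbers of a smooth complex projective variety with nef canonical bundle are bounded by its cohomology ring and Pontryagin classes. We show that this fails in high dimensions, even if the fundamental group and the integral Hodge structure are fixed as well. With rational coefficients it fails in every dimension $\geq 8$, for all Chern numbers outside an explicit short list.
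\end{abstract}

\maketitle

\section{Introduction}
The Chern numbers of a smooth complex projective variety are in general not topological invariants. Kotschick, who determined the linear combinations which are \cite{K12}, asked whether the topology at least bounds them \cite{K08}. Hodge theory gives such a bound for the Euler characteristics $\chi^p=\chi(X,\Omega^p_X)$. On the other hand, Schreieder and Tasin \cite{ST16} showed that in dimension $\geq 4$ most Chern numbers are unbounded on a fixed smooth manifold. Their examples are projective bundles, hence uniruled.

For minimal models, by which we always mean smooth complex projective varieties with nef canonical bundle, the known results point the other way. In dimension $n\leq 4$, all Chern numbers of a minimal model are bounded by its Betti and Pontryagin numbers. For varieties of general type this is Kotschick's application of the Miyaoka--Yau inequality, see \cite{K08} and \cite[Sec.\ 4]{ST16}. Otherwise $c_1^n=0$, and for $n\leq 4$ all Chern numbers are spanned by $c_1^n$, the $\chi^p$ and the Pontryagin numbers.

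A bound for minimal models is also the first half of the approach of Cascini and Tasin \cite{CT} to Kotschick's question. The second half is to control the steps of the minimal model program, see also \cite{CC,ST19,ST20}. The topological input in this approach is the integral cohomology ring together with the Pontryagin classes. We prove that in high dimensions these data do not even bound the Chern numbers of minimal models.

\begin{theorem}\label{thm:integral}
For every $n\geq 20$ there is a sequence $(X_q)$ of $n$-dimensional minimal models with semiample canonical bundles and unbounded Chern numbers, such that for all $q$ and $q'$:
\begin{enumerate}
\item the groups $\pi_1(X_q)$ and $\pi_1(X_{q'})$ are isomorphic, and finite if $n\neq 21$;
\item there is an isomorphism of graded rings $H^*(X_q,\Z)\simeq H^*(X_{q'},\Z)$ which respects the orientations, the Pontryagin classes and the Hodge structures.
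\end{enumerate}
\end{theorem}

To our knowledge, it was not even known whether minimal models with bounded Betti numbers can have unbounded Chern numbers. With rational coefficients we obtain examples from dimension eight on, and we can say which Chern numbers grow.

\begin{theorem}\label{thm:rational}
Let $c_{\mathfrak m}$ be a Chern number in dimension $n\geq 8$ which is not of the form
\[
c_1^ac_b,\qquad c_1^ac_2^b,\qquad c_1^{n-5}c_2c_3,\qquad c_1^{n-6}c_2c_4\qquad\text{or}\qquad c_1^{n-6}c_3^2 .
\]
Then $c_{\mathfrak m}$ is unbounded on a sequence of minimal models with semiample canonical bundles which have the same rational cohomology ring, rational Hodge structure and rational Pontryagin classes.
\end{theorem}

The list contains $c_n$ and $c_1c_{n-1}$, which are always bounded by the Betti numbers. In Corollary \ref{cor:upperbound} we show that the linear combinations of Chern numbers which stay bounded on minimal models form an asymptotically negligible subspace.

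The varieties in Theorem \ref{thm:integral} are not diffeomorphic, because their universal covers have different Betti numbers, and they are not of general type. Kotschick's question for minimal models on a fixed smooth manifold therefore remains open. Theorem \ref{thm:integral} shows that an affirmative answer cannot come from the invariants used so far.

Both theorems rest on a construction of Calabi--Yau manifolds. Let $p$ be a prime. We call an action of $\Z/p$ on a smooth projective variety $Z$ \emph{invisible} if it is free, and trivial on $H^*(Z,\F)$ for every field $\F$ of characteristic different from $p$. The basic example is a translation on an elliptic curve. An invisible action forces $\chi(Z,\Omega_Z^i)=0$ for all $i$, and an action which comes from a vector field without zeros forces all Chern numbers to vanish. The point is that the latter conclusion fails in general.

\begin{theorem}\label{thm:CY}
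For every prime $p\geq 5$ there is a smooth projective variety $Z_p$ of dimension $2p-3$ with trivial canonical bundle, which carries an invisible action of $\Z/p$ and has nonzero Milnor number $s_{2p-3}$.
\end{theorem}

In Section \ref{sec:kummer} we find a Calabi--Yau manifold with an invisible action inside the Hilbert scheme of $p$ points on the product of $\PP^1$ and an elliptic curve. Standard flops preserve invisibility but may change Chern numbers, see Section \ref{sec:flops}. In Section \ref{sec:twoflops} we perform two flops, the second of which changes the Milnor number. The minimal models in Theorems \ref{thm:integral} and \ref{thm:rational} are fibred by these manifolds, with multiple fibres which affect the canonical class but hardly the cohomology.

Several ingredients are due to others. Totaro \cite{To} determined which Chern numbers change under flops. Calabi--Yau threefolds with Euler number zero and free actions by fibrewise translations go back to the examples of Gross and Popescu \cite{GP}; all Chern numbers of such a threefold vanish. Our flops are analogous to the first wall crossings for Hilbert schemes of points in the plane \cite{ABCH}. Debarre, Jiang and Lahoz \cite{DJL} use translations on elliptic curves to hide multiple fibres from rational cohomology. The idea of using two different primes to hide singularities from integral cohomology is due to Corr\^ea and Koll\'ar \cite{CK}, see also \cite{CKSW}.

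Throughout, $\PP(A)$ denotes the space of lines in $A$.

\section{Calabi--Yau manifolds with invisible actions}\label{sec:kummer}

Fix a prime $p\geq 5$, an elliptic curve $E$ and a subgroup $G=\langle\tau\rangle\subset E$ of order $p$. Put $S:=\PP^1\times E$ and $H_j:=H^0(\PP^1,\OO(j))$. For $d\in\PP^1$, let $l_d\in H_1$ be an equation of $d$. We write $\OO(j)$ also for pullbacks from $\PP^1$.

The Hilbert scheme $S^{[p]}$ is smooth and irreducible of dimension $2p$. Projecting cycles to $\PP^1$, respectively summing them in $E$, gives morphisms
\[
\pi:S^{[p]}\longrightarrow\PP(H_p)\qquad\text{and}\qquad\sigma:S^{[p]}\longrightarrow E .
\]
Since the Hilbert--Chow morphism is crepant, $K_{S^{[p]}}=\pi^*\OO(-2)$.

As in Beauville's construction of generalized Kummer varieties \cite{Be}, let $\mathcal K:=\sigma^{-1}(0)$. Translation defines a finite \'etale map $\mathcal K\times E\to S^{[p]}$. Hence $\mathcal K$ is smooth with trivial normal bundle, and each of its components dominates $\PP(H_p)$. The general fibre of $\pi|_{\mathcal K}$ is isomorphic to $E^{p-1}$. It follows that $\mathcal K$ is irreducible and that all fibres of $\pi|_{\mathcal K}$ are connected.

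Let $V\subset H_p$ be a general subspace of codimension two. Then $\PP(V)$ is transverse to $\pi|_{\mathcal K}$, and
\begin{equation}\label{eq:V}
l_d^p\notin V\qquad\text{and}\qquad V+l_d^2H_{p-2}=H_p\qquad\text{for all }d\in\PP^1 .
\end{equation}
Indeed, the first condition asks $\PP(V)$ to miss a curve, and the second asks the line $\PP(V^\perp)\subset \PP^p$ to miss a surface. We define
\[
Z:=\mathcal K\cap\pi^{-1}(\PP(V)) .
\]

\begin{proposition}\label{prop:Z}
The variety $Z$ is smooth and connected of dimension $2p-3$, and $K_Z$ is trivial. The action of $G$ on $Z$ by translation is invisible.
\end{proposition}

\begin{proof}
The first sentence follows from the above and from adjunction. Since $p\tau=0$, the group $G$ preserves $Z$ and each fibre of $\pi|_Z$. The cycle of a fixed point would be a single $G$-orbit in $S$. Its image under $\pi$ would be some $[l_d^p]$, which is excluded by \eqref{eq:V}. So the action is free.

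Let $\sum_{i=1}^j m_id_i$ be a divisor in $\PP(V)$, with distinct $d_i$. By \eqref{eq:V} we have $j\geq 2$, and so $\gcd(m_1,\dots,m_j)=1$, because $p$ is prime. The group
\[
\Big\{(t_1,\dots,t_j)\in E^j\ \Big|\ \sum m_it_i=0\Big\}
\]
is therefore connected. It acts on the fibre of $\pi|_Z$, with $t_i$ translating the part of a subscheme which lies over $d_i$, and it contains $(\tau,\dots,\tau)$. Thus $\tau$ acts trivially on the cohomology of every fibre. By the Leray spectral sequence, it acts unipotently on $H^*(Z,\F)$, hence trivially if $p$ is invertible in $\F$.
\end{proof}

\section{Chern numbers of standard flops}\label{sec:flops}

Let $A$ and $B$ be vector bundles of rank $k\geq 2$ on a smooth projective, possibly disconnected, variety $W$. Suppose that a smooth projective variety $X$ contains $\PP(A)$ with normal bundle $B\otimes\OO_{\PP(A)}(-1)$. The exceptional divisor of the blow-up $\widetilde X$ of $X$ along $\PP(A)$ is $D=\PP(A)\times_W\PP(B)$, with normal bundle $\OO(-1,-1)$. By the Fujiki--Nakano criterion \cite{FN}, $\widetilde X$ is also the blow-up of a compact complex manifold $X^+$ along $\PP(B)$. This is the \emph{standard flop} of $X$. If $K_X$ is trivial, then so is $K_{X^+}$.

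\begin{lemma}\label{lem:flop}
\begin{enumerate}
\item Let $\psi$ be a morphism from $X$ to a projective scheme which contracts the fibres of $\PP(A)\to W$. Suppose that each fibre of $\psi$ is the union of a finite set and at most one fibre of $\PP(A)\to W$. Then $X^+$ is projective.
\item Suppose that an invisible action of $G=\Z/p$ on $X$ preserves $\PP(A)$ and covers a free action on $W$. Then the induced action on $X^+$ is invisible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be ample on $X$. On each component of $\PP(A)$ it has some degree $e>0$ on the lines in the fibres. Adding $e$ times the corresponding component of $D$ to the pullback of $L$ gives a line bundle which descends to a line bundle $L^+$ on $X^+$. It has degree $-e$ on the lines in the fibres of $\PP(B)\to W$. The map $\psi$ induces a holomorphic map on $X^+$, and $(L^+)^{-1}$ is ample on each of its fibres. Hence $(L^+)^{-1}$ is relatively ample over a projective scheme, which proves (1).

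In (2), the action on $X^+$ is free because it is free on $X$ and on $W$. Let $\nu$ denote the codimension of the $G$-invariants in the total cohomology with coefficients in $\F$. The blow-up formula gives
\[
\nu(X)-\nu(\PP(A))=\nu(\widetilde X)-\nu(D)=\nu(X^+)-\nu(\PP(B)) .
\]
Since $\nu(\PP(A))=k\,\nu(W)=\nu(\PP(B))$, we get $\nu(X^+)=\nu(X)=0$.
\end{proof}

The effect of a flop on Chern numbers was computed by Totaro \cite{To} for $k=2$; see \cite{LYZ} for general $k$. We need the following explicit case. Recall that the Milnor number $s_N$ of an $N$-fold is the integral of the $N$-th power sum of its Chern roots. Put $\Delta(A):=2k\ch_2(A)-c_1(A)^2$.

\begin{proposition}\label{prop:chern}
Let $W$ be a surface, so that $X$ has dimension $N=2k+1$, and put $\delta:=\int_W(\Delta(A)-\Delta(B))$. Then
\[
s_N(X)-s_N(X^+)=(-1)^kN\delta .
\]
If $k=3$, then the Chern numbers $c_2c_5$, $c_3c_4$ and $c_2^2c_3$ of $[X]-[X^+]$ are $-\delta$, $-\delta$ and $-3\delta$, and all others vanish.
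\end{proposition}

\begin{proof}
Let $w_i$, $\alpha_i$ and $\beta_i$ be the Chern roots of $T_W$, $A$ and $B$. Let $\Phi$ be a symmetric function of degree $N$, viewed as a characteristic number. We claim that
\begin{equation}\label{eq:residue}
\Phi(X)-\Phi(X^+)=\int_W[y^{-1}]\,\frac{\Phi(w_1,w_2,y+\alpha_1,\dots,y+\alpha_k,\beta_1-y,\dots,\beta_k-y)}{\prod_{i=1}^k(y+\alpha_i)(\beta_i-y)} .
\end{equation}
Here $[y^{-1}]$ is the coefficient of $y^{-1}$ in the expansion at infinity, that is, the sum of the residues at all finite poles.

By the formula for the Chern classes of a blow-up \cite[Thm.\ 15.4]{Fu}, the left hand side depends only on $(W,A,B)$. So we may take for $X$ and $X^+$ the projective completions of the normal bundles of $\PP(A)$ and $\PP(B)$. Apply Bott's residue formula to the scaling action of $\C^*$, with equivariant parameter $t$. The two divisors at infinity contribute equally. Consider the fraction in \eqref{eq:residue} with $\beta_i$ replaced by $\beta_i+t$. The contribution of $\PP(A)$, with hyperplane class $y$, is the sum of its residues at $y=-\alpha_i$. The contribution of $\PP(B)$, with hyperplane class $t-y$, is minus the sum of its residues at $y=\beta_i+t$. Subtracting and setting $t=0$ proves the claim.

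The integrand in \eqref{eq:residue} is a polynomial of degree two in the Chern roots. The substitution $y\mapsto y+\lambda$ shows that it is invariant under $(\alpha_i,\beta_i)\mapsto(\alpha_i+\lambda,\beta_i-\lambda)$. So it is a polynomial in $c_i(W)$, $c_1(A)+c_1(B)$, $\Delta(A)$ and $\Delta(B)$. The substitution $y\mapsto-y$ shows that it changes sign if $A$ and $B$ are exchanged. It is therefore a constant multiple of $\Delta(A)-\Delta(B)$.

To find the constant, put $w=\beta=0$ and $\alpha=(a,-a,0,\dots,0)$. Then $\Delta(A)=2ka^2$, and the denominator has leading term $(-1)^ky^{2k}$. Modulo $a^4$, the numerator for $s_N$ is $2kNa^2y^{2k-1}$, which gives the first formula. For $k=3$, the total Chern class in the numerator is
\[
(1-y^2)^3-a^2(1-2y+2y^3-y^4) .
\]
Thus $c_1=c_7=0$, $c_2=-3y^2-a^2$, $c_3=2a^2y$, $c_4=3y^4$ and $c_5=-2a^2y^3$. The remaining formulas follow.
\end{proof}

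\section{Proof of Theorem \ref{thm:CY}}\label{sec:twoflops}

We use the notation of Section \ref{sec:kummer}. For $e\in E$, let $C_e:=\PP^1\times\{e\}$. For $\xi\in S^{[p]}$, let $\ell(\xi)$ be the maximum over $e$ of the length of $\xi\cap C_e$. We will first flop the locus $\{\ell=p\}$ in $Z$, and then the closure of the locus $\{\ell=p-1\}$.

Projectivity will come from the following maps. Let $\pr:S\to E$ be the projection, and let $Q_j$ be the Quot scheme of length $p$ quotients of $H_j\otimes\OO_E$. By Nakayama's lemma, the restriction map
\[
H_j\otimes\OO_E\longrightarrow\pr_*\OO_\xi(j)
\]
is onto if and only if $\ell(\xi)\leq j+1$. So it defines a morphism $\psi_j:\{\ell\leq j+1\}\to Q_j$. Its kernel is $\pr_*I_\xi(j)$ and its cokernel is $R^1\pr_*I_\xi(j)$. If $\ell(\xi)\leq j$, then $R^1\pr_*I_\xi(j-1)=0$. By relative Castelnuovo--Mumford regularity \cite[Ex.\ 1.8.24]{La}, $\pr_*I_\xi(j)$ then generates $I_\xi(j)$. Hence
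\begin{equation}\label{eq:injective}
\psi_j\text{ is injective on }\{\ell\leq j\} .
\end{equation}

\subsection*{The first flop}
The locus $\{\ell=p\}$ in $Z$ is the disjoint union of the subvarieties
\[
P_e:=\{\xi\in Z\mid\xi\subset C_e\}\simeq\PP(V),\qquad e\in E[p] .
\]
Let $z$ be the coordinate on $E$, centred at such a point $e$, which comes from the universal cover $\C\to E$. A subscheme $\xi\in Z$ near $P_e$ is the graph of a function $z=u\in H^0(\OO_D)$ of trace zero on a divisor $D=\Div(f)$, with $f\in V$.

For $h\in H^0(\OO_D(p-2))$, let $\Res(h)$ be the sum of the residues of $h/f$ along $D$, where $\OO(-2)$ is identified with $K_{\PP^1}$. The kernel of $\Res$ is $H:=H_{p-2}$. Define $\lambda_u\in H^*$ by $\lambda_u(h)=\Res(uh)$. By Serre duality, $u\mapsto\lambda_u$ is an isomorphism from $H^0(\OO_D)/\C\simeq H^1(\OO(-D))$ to $H^*$. The tensor
\[
\theta:=f\otimes\lambda_u\in V\otimes H^*
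\]
does not change if $f$ is rescaled. This identifies an analytic neighbourhood of $P_e$ in $Z$ with a neighbourhood of the zero section in
\[
\OO_{\PP(V)}(-1)\otimes H^*=\{([f],\theta)\mid\theta\in f\otimes H^*\} .
\]
Since $\dim V=\dim H=p-1$, we can flop all $P_e$. We call the result $Z^+$. Near the new subvariety $P_e^+=\PP(H^*)$ it is given by
\begin{equation}\label{eq:chart}
\{([\lambda],\theta)\mid\theta\in V\otimes\lambda\} .
\end{equation}

\begin{lemma}\label{lem:first}
The manifold $Z^+$ is projective, and $G$ acts invisibly on it. The map $\psi_{p-2}$ extends to a morphism $\psi:Z^+\to Q_{p-2}$ which is injective on $\bigcup_eP_e^+$.
\end{lemma}

\begin{proof}
The morphism $\psi_{p-1}$ is defined on all of $Z$. It contracts $P_e$ to the quotient $H_{p-1}\otimes\C_e$, and it is injective elsewhere by \eqref{eq:injective}. As $G$ acts freely on $E[p]$, Lemma \ref{lem:flop} gives the first assertion.

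Locally on the blow-up of $Z$ along $P_e$, write $u=cu_0$, where $c$ is an equation of the exceptional divisor and $\lambda:=\lambda_{u_0}$ vanishes nowhere. Let $F$ be the vector bundle with fibres $H^0(\OO_D(p-2))$. The subsheaf
\[
\Lambda:=H\otimes\OO+cF
\]
is locally free of rank $p$ and stable under multiplication by $u$. It is generated by $H$ and $uH$, because $\lambda\neq0$. Letting $z$ act as $u$, we see that $\Lambda$ is a flat family of quotients of $H\otimes\OO_E$. For $c\neq 0$ it is the family which defines $\psi_{p-2}$. At a point with $c=0$, the quotient is
\[
H[z]\big/\big(z\ker\lambda+z^2H[z]\big) .
\]
This quotient depends only on $e$ and $[\lambda]$, and it determines both. So the extension of $\psi_{p-2}$ to the blow-up descends to $Z^+$ and is injective on $\bigcup_e P_e^+$.
\end{proof}

\subsection*{The second flop}
Let $W:=\PP^1\times E$. For $w=(d,e)\in W$, consider the point and the ideal sheaf
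\[
r:=(d,(1-p)e)\in S\qquad\text{and}\qquad J_w:=I_r(-C_e)\subset\OO_S .
\]
If $\xi\in\mathcal K$ meets $C_e$ in length $p-1$, then the residual scheme is a point, and it is of the form $r$ because $\sigma(\xi)=0$. So each $\xi\in\mathcal K$ with $\ell(\xi)=p-1$ determines a unique $w\in W$ and an exact sequence
\begin{equation}\label{eq:extension}
0\longrightarrow J_w\longrightarrow I_\xi\longrightarrow N_w\longrightarrow 0,\qquad N_w:=\OO_{C_e}(1-p) .
\end{equation}

The lines $M_w:=\OO_S(-C_e)/J_w$ form a line bundle $M$ on $W$. Evaluation at $r$ gives a map $\iota:M\to\OO_W$, which identifies $M$ with the ideal sheaf of the divisor $\{pe=0\}=\PP^1\times E[p]$. We have
\[
H^0\big((\OO_S/J_w)(p-1)\big)=H_{p-1}\oplus M(p-1)_w .
\]
A section $(g,m)$ is annihilated by the ideal of $C_e$ if and only if $g(d)+\iota(m)=0$. Indeed, if $r\notin C_e$, this says that the section vanishes at $r$. If $r\in C_e$, then $\iota(m)=0$, and $J_w=(xz,z^2)$ in coordinates centred at $r$, so that the condition is $g(d)=0$. These sections form a vector bundle of rank $p$,
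\[
\mathcal A:=\ker\big(H_{p-1}\otimes\OO_W\oplus M(p-1)\longrightarrow\OO(p-1)\big) .
\]

If $(g,m)\in\mathcal A_w$ and $g\neq0$, then the subsheaf of $\OO_S/J_w$ generated by this section maps isomorphically onto the ideal of $\Div(g)$ in $C_e$. It thus defines a subscheme $\xi\in \mathcal K$ of length $p$, with $\pi(\xi)=[l_dg]$. Conversely, in \eqref{eq:extension} the space $H^0(N_w(p-1))$ is a line in $\mathcal A_w$. We obtain a bijective morphism from $\{g\neq0\}\subset\PP(\mathcal A)$ to $\{\ell=p-1\}\subset\mathcal K$.

The subscheme $\xi$ lies in $Z$ if and only if $(g,m)$ lies in
\[
A:=\ker\big(\mathcal A\longrightarrow(H_p/V)\otimes\OO(1)\big),\qquad(g,m)\longmapsto l_dg .
\]
This map is surjective by \eqref{eq:V}, because $\mathcal A_w$ contains $l_dH_{p-2}\oplus0$. Hence $A$ is a vector bundle of rank $k:=p-2$. Let $P^\circ\subset\PP(A)$ be the open set where $g\neq0$. Its complement is a section over $\PP^1\times E[p]$, and so it has codimension $p-2\geq 3$.

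\begin{lemma}\label{lem:embedding}
The map $P^\circ\to Z$ extends to a closed embedding $\PP(A)\to Z^+$. The restriction of $\psi$ to $\PP(A)$ factors through a closed embedding $W\to Q_{p-2}$.
\end{lemma}

\begin{proof}
For $\xi\in P^\circ$, the sequence \eqref{eq:extension} gives
\[
\pr_*I_\xi(p-2)=\pr_*J_w(p-2)=\big(\pr_*I_r(p-2)\big)(-e) .
\]
So $\psi|_{P^\circ}$ factors through a morphism $W\to Q_{p-2}$. The entries of a local matrix of the inclusion $\pr_*J_w(p-2)\subset H\otimes\OO_E$ generate the ideal of $e$. After division by this ideal, the cokernel is the evaluation at $r$, from which $d$ is recovered by the Veronese embedding. Both steps work for first order families as well. Hence $W\to Q_{p-2}$ is a closed embedding.

A tangent vector which is killed by $P^\circ\to Z$ is therefore tangent to a fibre $\PP(A_w)$. Write it as $\gamma+\epsilon\gamma'$ with $\gamma,\gamma'\in A_w$. As the corresponding deformation of $\xi$ is trivial, $\gamma'$ lies in $H^0((I_\xi/J_w)(p-1))=\C\gamma$. So $P^\circ\to Z$ is an injective immersion.

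It remains to treat a point with $g=0$, lying over a point of $E[p]$ with coordinate $z$ as before. Choose an affine coordinate $x$ near $d$, use it to trivialize the bundles $\OO(j)$, and normalize $m$ to be the class of $z-e$. The relation $g(d)+\iota(m)=0$ becomes $g(d)=pe$. So the pairs $(d,g)$ with $(x-d)g\in V$ are local coordinates on $\PP(A)$.

Let $g\neq 0$ and $f=(x-d)g$. Let $u$ be the function on $\Div(f)$ which equals $e-g$ near $d$ and $e$ elsewhere. Near $d$, the ideal $((x-d)g,\,z-e+g)$ of its graph contains $J_w$, since $g(d)=pe$, and it contains the section $g+(z-e)$. So this graph is $\xi$. We find $\lambda_u(h)=-h(d)$. In the chart \eqref{eq:chart}, our map is therefore
\[
(d,g)\longmapsto\big([\ev_d],\ -(x-d)g\otimes\ev_d\big) .
\]
This extends across $g=0$ as an embedding, which maps $\{g=0\}$ to the rational normal curves in the subvarieties $P_e^+$. The lemma follows.
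\end{proof}

The restriction of $J_w$ to $C_e$ is, modulo torsion, a line bundle of degree $0$ or $-1$. So $\Hom(J_w,N_w)=0$. By Serre duality also $\Ext^2(J_w,N_w)=0$, because $J_w$ is torsion free. The spaces $\Ext^1(J_w,N_w)$ thus form a vector bundle $B$ on $W$.

We compute its class in $K$-theory from $[J_w]=[\OO_S(-C_e)]-[\OO_r(-C_e)]$. The first term contributes the trivial bundle $H^1(\PP^1,\OO(1-p))\otimes T_E$. The second contributes the derived restriction of $N_w(C_e)\otimes K_S^{-1}$ to $r$. Hence
\begin{equation}\label{eq:B}
[B]=(p-2)[\OO_W]+[M^{-1}(3-p)]-[\OO(3-p)] .
\end{equation}
In particular, $B$ has rank $k$.

\begin{lemma}\label{lem:normal}
The normal bundle of $\PP(A)$ in $Z^+$ is $B\otimes\OO_{\PP(A)}(-1)$.
\end{lemma}

\begin{proof}
By Hartogs' theorem it suffices to find an isomorphism over $P^\circ$. For $\xi\in P^\circ$, consider the composition
\[
\kappa:\Ext^1(I_\xi,I_\xi)\longrightarrow\Ext^1(I_\xi,N_w)\longrightarrow\Ext^1(J_w,N_w) .
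\]
The cokernels of the two maps embed into $\Ext^2(I_\xi,J_w)$ and $\Ext^2(N_w,N_w)$. By Serre duality these groups vanish, since $H^0(S,K_S+C_e)=0$ and $H^0(C_e,\OO(-2))=0$. So $\kappa$ is surjective. It vanishes on every first order deformation of $I_\xi$ to which the sequence \eqref{eq:extension} extends.

We have $\Ext^1(I_\xi,I_\xi)=T_\xi S^{[p]}\oplus H^1(S,\OO_S)$. Since $\mathcal A\to(H_p/V)\otimes\OO(1)$ is surjective, $T_\xi S^{[p]}$ is spanned by $T_\xi Z$, the image of the tangent space of $\PP(\mathcal A)$, and the infinitesimal translation. The map $\kappa$ vanishes on the last two and on $H^1(S,\OO_S)$. It is therefore surjective on $T_\xi Z$ and zero on $T_\xi P^\circ$.

In the family over $P^\circ$, the quotient in \eqref{eq:extension} is generated by the tautological section, so it is twisted by $\OO_{\PP(A)}(-1)$. Thus $\kappa$ gives a surjection from the normal bundle onto $B\otimes\OO_{\PP(A)}(-1)$. Both have rank $(2p-3)-(p-1)=k$.
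\end{proof}

Let $Z^{++}$ be the standard flop of $Z^+$ along $\PP(A)$.

\begin{proposition}\label{prop:second}
The manifolds $Z^+$ and $Z^{++}$ are projective, have trivial canonical bundles and carry invisible actions of $\Z/p$. The flop between them has $\delta=-4(p-1)p^2$.
\end{proposition}

\begin{proof}
The variety $Z^+$ is the union of $\{\ell\leq p-2\}$, $\bigcup_eP_e^+$ and $\PP(A)$. By \eqref{eq:injective} and Lemmas \ref{lem:first} and \ref{lem:embedding}, the morphism $\psi$ satisfies the hypothesis of Lemma \ref{lem:flop}(1). The action of $G$ on $\PP(A)$ covers the free action $(d,e)\mapsto(d,e+\tau)$ on $W$. So the first assertion follows from Lemma \ref{lem:flop}.

Put $a:=c_1(\OO(1))$ and $b:=-c_1(M)$ on $W$. Then $a^2=b^2=0$ and $\int_Wab=p^2$. The definition of $A$ and \eqref{eq:B} give
\[
\ch(A)=k-(2a+b)-(p-1)ab\qquad\text{and}\qquad\ch(B)=k+b+(3-p)ab .
\]
Hence
\[
\Delta(A)-\Delta(B)=\big(-2k(p-1)-4-2k(3-p)\big)ab=-4(k+1)ab ,
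\]
and $k+1=p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
By Propositions \ref{prop:chern} and \ref{prop:second}, the Milnor numbers of $Z^+$ and $Z^{++}$ differ. Let $Z_p$ be one of the two whose Milnor number is nonzero.
\end{proof}

\section{Proof of Theorem \ref{thm:integral}}\label{sec:integral}

Invisible actions enter through the following observation.

\begin{lemma}\label{lem:quotient}
Let $G=\Z/p$ act invisibly on $Z$, and let it act on a projective variety $T$. Then the natural map $(T\times Z)/G\to T/G\times Z/G$ induces an isomorphism on cohomology with coefficients in $\Z[1/p]$.
\end{lemma}

\begin{proof}
By the universal coefficient theorem, it suffices to check this over fields of characteristic different from $p$. There the map is the inclusion of $H^*(T)^G\otimes H^*(Z)^G$ in $(H^*(T)\otimes H^*(Z))^G$, and $G$ acts trivially on $H^*(Z)$.
\end{proof}

Let $Y$ be a projective K3 surface with an automorphism $\varphi$ of infinite order. An example is the Kummer surface of $E\times E$, with the automorphism induced by $(x,y)\mapsto(x+y,y)$. Let $L$ be very ample on $Y$ and put $L_q:=(\varphi^q)^*L$ for $q\geq0$. These classes are pairwise distinct, since an automorphism of $Y$ which fixes $L$ has finite order. They have the same square. By the Hodge index theorem,
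\begin{equation}\label{eq:growth}
L\cdot L_q\longrightarrow\infty\qquad\text{for }q\to\infty .
\end{equation}

Choose a smooth curve $D''\in|7L|$ and then a very general curve $D'\in|5L|$. It is smooth and transverse to $\varphi^{-q}(D'')$ for every $q$. Let $h':T'\to Y$ and $h'':T''\to Y$ be the cyclic covers branched along $D'$ and $D''$, with groups $G'=\Z/5$ and $G''=\Z/7$. Let $T_q$ be the fibre product of $h'$ and $\varphi^{-q}\circ h''$.

The surface $T_q$ is smooth, and it arises from $Y$ by two successive cyclic covers branched along smooth ample curves. Hence it is simply connected \cite{Co}. In rational cohomology, and omitting pullbacks from $Y$, the usual formulas for cyclic covers give
\begin{equation}\label{eq:Tq}
K_{T_q}=4L+6L_q,\qquad p_1(T_q)=p_1(Y)-24L^2-48L_q^2=p_1(Y)-72L^2 .
\end{equation}

Let $G'$ and $G''$ act invisibly on the varieties $Z_5$ and $Z_7$ from Theorem \ref{thm:CY}, with quotients $\bar Z_5$ and $\bar Z_7$. We define
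\[
X_q:=(T_q\times Z_5\times Z_7)/(G'\times G'') .
\]
The action is free, so $X_q$ is smooth and projective of dimension $2+7+11=20$. It comes with a finite morphism of degree $35$,
\[
f_q:X_q\longrightarrow U:=Y\times\bar Z_5\times\bar Z_7 .
\]

\begin{proposition}\label{prop:finite}
The kernel and cokernel of $f_q^*:H^*(U,\Z)\to H^*(X_q,\Z)$ are finite, of orders independent of $q$. The total rational Pontryagin class of $X_q$ is the pullback of a class on $U$ which is independent of $q$.
\end{proposition}

\begin{proof}
Put $X':=(T'\times Z_5)/G'$ and $X'':=(T''\times Z_7)/G''$. Since $T_q/G''=T'$ and $T_q/G'=T''$, the map $f_q$ has two factorizations,
\[
X_q\longrightarrow X'\times\bar Z_7\longrightarrow U
\qquad\text{and}\qquad
X_q\longrightarrow\bar Z_5\times X''\longrightarrow U .
\]
By Lemma \ref{lem:quotient}, the first arrows induce isomorphisms on cohomology with coefficients in $\Z[1/7]$ and $\Z[1/5]$, respectively, and the second arrows do so with coefficients in $\Z[1/35]$. So the kernel and cokernel of $f_q^*$ are finite and annihilated by a power of $35$. Up to an automorphism of $U$, the second arrows do not depend on $q$. Hence the first factorization shows that the $5$-primary parts are independent of $q$, and the second shows the same for the $7$-primary parts.

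The assertion on Pontryagin classes can be checked on the \'etale cover $T_q\times Z_5\times Z_7$, where it follows from \eqref{eq:Tq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let first $n=20$. The canonical bundle of $X_q$ is semiample, because this holds on an \'etale cover by \eqref{eq:Tq}.

The projection $X_q\to\bar Z_5\times\bar Z_7$ is a fibre bundle with simply connected fibre $T_q$. So $\pi_1(X_q)\simeq\pi_1(\bar Z_5\times\bar Z_7)$. This group is finite by the Beauville--Bogomolov decomposition \cite{Be}, since the nonzero Milnor numbers of $Z_5$ and $Z_7$ exclude torus factors.

We claim that there are only finitely many isomorphism types of triples consisting of the graded ring $R=H^*(X_q,\Z)$, the homomorphism $f_q^*$ from the fixed ring $H^*(U,\Z)$, and the total Pontryagin class. By Proposition \ref{prop:finite}, there are finitely many choices for the kernel and the cokernel of $f_q^*$, and then for the class of $R$ as an additive extension of the cokernel by the image. The product on $R$ is prescribed on a subgroup of finite index. Two possible products thus differ by a bilinear map with values in the torsion subgroup of $R$, and there are finitely many of these. The Pontryagin class is prescribed modulo torsion. This proves the claim.

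We pass to a subsequence on which the triple is constant. The resulting isomorphisms commute with the maps $f_q^*$. They therefore respect the Hodge structures and the orientations.

By \eqref{eq:Tq}, the number $p_1(T_q)$ is constant, while $c_1^2(T_q)=35(52L^2+48L\cdot L_q)$. The surface $\PP^1\times\PP^1$ has $p_1=0$ and $c_1^2=8$. Since $35[X_q]=[T_q][Z_5][Z_7]$ in the rational complex cobordism ring $\Omega^U_*\otimes\Q$, we find
\[
[X_q]=[X_0]+6\,(L\cdot L_q-L^2)\,[\PP^1]^2[Z_5][Z_7] .
\]
The ring $\Omega^U_*\otimes\Q$ is a polynomial ring whose elements are detected by Chern numbers \cite{St}. The last product is thus nonzero by Theorem \ref{thm:CY}, and \eqref{eq:growth} shows that some Chern number is unbounded on our subsequence.

For $n>20$, multiply $X_q$ and $U$ by a smooth hypersurface of dimension $n-20$ and large degree. It has ample canonical bundle and nonzero cobordism class, and it is simply connected unless $n=21$. The same argument applies.
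\end{proof}

\begin{remark}
The second Betti number of $T_q$ tends to infinity. The $X_q$ therefore fall into infinitely many homotopy types, which are distinguished by their covers of degree $35$.
\end{remark}

\section{Proof of Theorem \ref{thm:rational}}

For rational cohomology one prime suffices.

\begin{proposition}\label{prop:rational}
Let $Z$ and $F$ be smooth projective varieties with semiample canonical bundles, and let $G=\Z/p$ act invisibly on $Z$. Then there is a sequence $(X_q)$ of minimal models with semiample canonical bundles, with the same rational cohomology ring, rational Hodge structure and rational Pontryagin classes, such that
\[
[X_q]=t_q\,[\PP^1][Z][F]\in\Omega^U_*\otimes\Q
\]
for an unbounded sequence $t_q\in\Q$.
\end{proposition}

\begin{proof}
Let $\Gamma_q\to\PP^1$ be cyclic covers of degree $p$ whose genera $g_q\geq2$ tend to infinity, and put $X_q:=(\Gamma_q\times Z)/G\times F$. Its canonical bundle is semiample, and the formula holds with $t_q=(1-g_q)/p$. By Lemma \ref{lem:quotient}, the morphism $X_q\to\PP^1\times Z/G\times F$ induces an isomorphism on rational cohomology. It respects the rational Pontryagin classes, as one sees on $\Gamma_q\times Z\times F$, because those of a curve are trivial.
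\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $p=5$ and $\zeta:=[Z^+]-[Z^{++}]$. Apply Proposition \ref{prop:rational} to $Z^+$ and to $Z^{++}$, with $F$ a product of $n-8$ curves of genus two. If $c_{\mathfrak m}(\zeta\cdot[\PP^1]^{n-7})\neq0$, then $c_{\mathfrak m}$ is unbounded on one of the two sequences.

By Propositions \ref{prop:chern} and \ref{prop:second}, the nonzero Chern numbers of $\zeta$ are
\[
c_2c_5=400,\qquad c_3c_4=400\qquad\text{and}\qquad c_2^2c_3=1200 .
\]
Write $\mathfrak m=(m_1\geq m_2\geq\dots)$, extended by zeros. The Whitney formula gives
\[
c_{\mathfrak m}\big(\zeta\cdot[\PP^1]^{n-7}\big)=2^{n-7}\sum_{\mathfrak a}\frac{(n-7)!}{\prod_i(m_i-a_i)!}\;c_{\mathfrak a}(\zeta),
\]
where $\mathfrak a$ runs through the tuples with $0\leq a_i\leq m_i$ and $\sum a_i=7$. All terms are nonnegative. So the sum is nonzero if the Young diagram of $\mathfrak m$ contains $(5,2)$, $(4,3)$ or $(3,2,2)$. This fails only if $m_2\leq1$, or $m_1\leq2$, or $m_3\leq1$ and $(m_1,m_2)$ is one of $(3,2)$, $(4,2)$ and $(3,3)$. These are the cases excluded in the theorem.
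\end{proof}

\section{On linear combinations which are bounded on minimal models}

Kotschick \cite[Thm.\ 4]{K12} proved that on arbitrary smooth projective varieties, the Betti numbers bound only the linear combinations of the $\chi^p$. On minimal models of dimension three they bound every Chern number. We now show that in high dimensions, minimal models behave much more like arbitrary varieties.

Consider the graded ideal
\[
\mathcal I^*:=\big\langle\,[\PP^1][Z_p]\ \big|\ p\geq5\text{ prime}\,\big\rangle\subset\Omega^U_*\otimes\Q .
\]
Let $\Par(n)$ be the number of partitions of $n$. Let $\Par'(n)$ count those which have no part of the form $2p-3$ with $p\geq 5$ prime.

\begin{corollary}\label{cor:upperbound}
Let $n\geq8$. Consider the linear combinations of Chern numbers which on $n$-dimensional minimal models are bounded in terms of the rational cohomology ring and the rational Pontryagin classes. They vanish on $\mathcal I^n$, and they form a space of dimension at most
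\[
\Par(n)-\Par(n-1)+\Par'(n-1)\ \leq\ \Par(n)-\Par(n-8) .
\]
In particular, the ratio of this dimension to the number of all Chern numbers tends to zero for $n\to\infty$.
\end{corollary}

\begin{proof}
By the theorem of Milnor and Novikov \cite{St}, $\Omega^U_*\otimes\Q$ is the polynomial ring on any classes $\gamma_j$ of complex dimension $j\geq 1$ with $s_j(\gamma_j)\neq0$. For $j=2p-3$ we take $\gamma_j=[Z_p]$. For the other $j$ we take a hypersurface of degree $j+3$ in $\PP^{j+1}$. Every monomial in the $\gamma_j$ is then represented by a variety $F$ with semiample canonical bundle. By Proposition \ref{prop:rational}, a bounded linear combination vanishes on $\mathcal I^n$.

Since $\gamma_1$ is a nonzero multiple of $[\PP^1]$, a basis of $\mathcal I^n$ is given by the monomials which are divisible by some $\gamma_1\gamma_{2p-3}$. There are $\Par(n-1)-\Par'(n-1)$ of them, and $\Par(n-8)$ of these are divisible by $\gamma_1\gamma_7$. The last assertion follows since $\Par(n-8)/\Par(n)$ tends to one, by the Hardy--Ramanujan formula.
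\end{proof}

\end{document}
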